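# Group schemes of order $p^2$ in equal and mixed characteristic

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Grothendieck asked whether every finite locally free group scheme is killed by its order. We determine exactly when this holds in order $p^2$, over an arbitrary base ring. The obstruction is the ideal $p\,\mathfrak b^{p-1}$, where $\mathfrak b$ is the ideal defining the locus on which the group is commutative. In particular, over a ring containing a field, every group scheme of cube-free order is killed by its order.

## 1. Introduction

An element $g$ of a group of order $n$ satisfies $g^n=1$. Grothendieck asked whether the same holds for the points of a finite locally free group scheme of order $n$; see [1, VIII 7.3.1] and [2, 3.8]. It does over a reduced base [1, VII$_A$ 8.5]. Deligne proved it for commutative group schemes over any base [3, Section 1], and Tate and Oort showed that group schemes of prime order are commutative [3, Theorem 1]. So the first difficult order is $p^2$, and the difficulty comes from nilpotents in the base.

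Schoof [4] gave a positive answer over local Artin rings of residue characteristic $p$ whose maximal ideal satisfies $\mathfrak m^p=p\,\mathfrak m=0$. He also treated all deformations of the semidirect product $\alpha_p\rtimes\mu_{p^m}$ for the standard action, and Torti [5] extended this to the other non-trivial actions. Neither paper covers deformations of $\alpha_p\times\alpha_p$ over a general Artin ring.

In 2026 a counterexample of order $4$ was announced [6]. It is a deformation of $\alpha_2\times\alpha_2$ over $\mathbb Z[a,b]/(a^3,b^3,a^2b+2)$, a ring in which $2\ne0$. We recall this example, and reports of analogues in order $p^2$, from memory, and no proof below depends on them. We claim no novelty for the existence of counterexamples, and our Example 3.2 borrows the shape of its group law from [6]. They leave open which group schemes of order $p^2$ fail, and whether any does in equal characteristic.

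We answer both questions. For $G$ of order $p^2$ over a ring $R$, let $\mathfrak b$ and $\mathfrak z$ be the least ideals modulo which $G$ is, respectively, commutative and killed by $p^2$. Our main result is the equality

$$\mathfrak z=p\,\mathfrak b^{\,p-1}.$$

It gives a positive answer to Grothendieck's question in equal characteristic for all cube-free orders. For these orders it also replaces Schoof's conditions on the base by optimal ones. We do not settle the question in characteristic $p$ when the identity component has order $p^3$ or more.

Section 2 reduces the problem to deformations of $\alpha_p\times\alpha_p$. Section 3 gives two examples and a universal deformation whose base is graded. In Section 4 we find enough relations in that base to describe the weights in which the obstruction lies. The main theorem and its consequences are in Section 5.

## 2. The ideals of a group scheme

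Fix a prime $p$. Rings are commutative, apart from dual Hopf algebras. Let $G=\operatorname{Spec}A$ be a finite locally free group scheme over $R$. Write $I$ for the augmentation ideal of $A$, and $H$ for the dual Hopf algebra.

The power map $g\mapsto g^m$ corresponds to the $m$-th convolution power $[m]^*$ of the identity of $A$. Let $\pi:A\to I$ be the projection. The binomial theorem in the convolution algebra gives, for $a\in I$,

$$[m]^*a=\sum_{j=1}^m\binom mj\pi^{*j}(a),\qquad \pi^{*j}(a)\in I^j.\tag{2.1}$$

We attach three ideals of $R$ to $G$. Here $h,h'$ run through $H$ and $a$ runs through $I$.

- The ideal $\mathfrak b$ is generated by the elements $\langle[h,h'],a\rangle$.
- The ideal $\mathfrak f$ is generated by $p$ and the elements $\langle h,a^p\rangle$.
- The ideal $\mathfrak z$ is generated by the elements $\langle h,[p^2]^*a\rangle$.

They are the least ideals modulo which $G$ is, respectively, commutative, killed by Frobenius in characteristic $p$, and killed by $p^2$. Their formation commutes with base change. When $G$ has order $p^2$, Deligne's theorem says that $\mathfrak z\subseteq\mathfrak b$.

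By a *deformation* we mean a finite free group scheme, over a finite local ring with residue field $\mathbb F_p$, whose special fibre is $\alpha_p\times\alpha_p$.

**Proposition 2.1.** *Let $\mathfrak a$ be a formal product of the ideals $(p),\mathfrak b,\mathfrak f,\mathfrak z$ having $\mathfrak b$ or $\mathfrak z$ as a factor. Let $\mathfrak a'$ be any product of these ideals, or zero. If $\mathfrak a\subseteq\mathfrak a'$ for every deformation, then $\mathfrak a\subseteq\mathfrak a'$ for every finite locally free group scheme of order $p^2$.*

*Proof.* Let $X$ be the affine scheme, of finite type over $\mathbb Z$, of commutative Hopf algebra structures on the free module of rank $p^2$. It suffices to treat the universal group scheme over $X$. Let $Z\subseteq X$ be the closed support of $(\mathfrak a+\mathfrak a')/\mathfrak a'$. We show that $Z$ is empty.

The action and the projection $\mathrm{GL}_{p^2}\times X\rightrightarrows X$ are flat, and the two pullbacks of the universal group scheme are isomorphic. So $Z$ is stable under change of basis. Hence, for $K$ algebraically closed, whether a $K$-point lies in $Z$ depends only on the isomorphism class of the corresponding group scheme $G_0$. We say accordingly that $G_0$ lies in $Z$ or not.

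Where $p$ is invertible the universal group scheme is étale [2, 3.7]. It is then commutative and killed by $p^2$, so $\mathfrak a=0$. Thus we may suppose that $K$ has characteristic $p$. Applying the hypothesis and Krull's intersection theorem at an $\mathbb F_p$-point representing $\alpha_p\times\alpha_p$, we see that this group does not lie in $Z$.

Say that $G_0$ *degenerates* to $G_1$ if some finite free group scheme over $K[t]$ has fibre $G_1$ at $0$ and fibre $G_0$ at all other closed points. If $G_0$ lies in the closed set $Z$, so does $G_1$. It remains to pass from any $G_0$ to $\alpha_p\times\alpha_p$ by a chain of degenerations. We use the structure of finite group schemes over $K$, as in [7, 6.8 and 14.4].

The equation $x^p=tx$ in $\mathbb G_a$ degenerates $\mathbb Z/p$ to $\alpha_p$. The equations $x_0^p=tx_0$, $x_1^p=t^px_1$ in the Witt group $W_2$ degenerate $\mathbb Z/p^2$ to a connected group. If the identity component of $G_0$ has order $p$, then $G_0$ is its direct product with $\mathbb Z/p$, because $\alpha_p$ and $\mu_p$ have no $K$-automorphism of order $p$. So we may suppose that $G_0$ is connected.

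Its algebra is then $K[x_1,x_2]/(x_1^p,x_2^p)$ or $K[x]/(x^{p^2})$. Rescaling the generators by $t$ degenerates $G_0$ to $\alpha_p\times\alpha_p$ or to $\alpha_{p^2}$. Finally, the equations $x_1^p=tx_2$, $x_2^p=0$ in $\mathbb G_a^2$ degenerate $\alpha_{p^2}$ to $\alpha_p\times\alpha_p$. $\square$

## 3. The deformations of $\alpha_p\times\alpha_p$

*Coordinates* on a deformation are elements $x_1,x_2\in I$ lifting the standard primitive generators of the special fibre. Put $\Lambda=\{0,\dots,p-1\}^2\setminus\{0\}$, and write $\mathbf 1_1,\mathbf 1_2$ for the unit multi-indices. The monomials $x^\alpha$ with $\alpha\in\Lambda$ form a basis of $I$. Let $e_j\in H$ be the functional giving the coefficient of $x_j$. By Nakayama's lemma, $e_1$ and $e_2$ generate the algebra $H$.

Modulo $\mathfrak f$ we have $x_i^p=0$, so $e_1,e_2$ form a basis of the primitive elements of $H/\mathfrak fH$. In particular $\langle e_j,I^2\rangle\subseteq\mathfrak f$. Since $x_i^p\in\mathfrak fI$, we have $I^m\subseteq\mathfrak fI^{m-p+1}$ for $m\ge2p-1$. As $p^2\ge3p-2$, it follows that

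$$I^{p^2}\subseteq\mathfrak f^2A.\tag{3.1}$$

Define elements of the base by

$$y_1=\langle[e_1,e_2],x_2\rangle,\qquad y_2=-\langle[e_1,e_2],x_1\rangle,$$

$$F_{ij}=\langle e_j,x_i^p\rangle,\qquad v_{ij}=\langle e_j^p,x_i\rangle-\delta_{ij}y_j^{p-1}.$$

Then $y_j\in\mathfrak b$ and $F_{ij}\in\mathfrak f$. The element $e_j^p$ is primitive modulo $\mathfrak f$, so

$$e_j^p\equiv y_j^{p-1}e_j+v_{1j}e_1+v_{2j}e_2\pmod{\mathfrak fH}.\tag{3.2}$$

**Lemma 3.1.** *Changing the coordinates by elements of $I^2$ changes $y_j$ by an element of $\mathfrak f$, and $F_{ij}$ by an element of $\mathfrak f^2$.*

*Proof.* The $e_j$ are unchanged modulo $\mathfrak f$, and their commutator kills $I^2$ modulo $\mathfrak f$. This gives the first claim. For $h\in I^2$ we have $(x_i+h)^p-x_i^p\in\mathfrak f^2A+pI^2$. Since $x_i^p\in\mathfrak fA$ and $\langle e_j,pI^2\rangle\subseteq\mathfrak f^2$, the second claim follows. $\square$

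We shall construct deformations from bialgebras, using two remarks. Let $R$ be a finite local ring with residue field $\mathbb F_p$.

First, if $P_i\in R[x_1,x_2]$ reduces to $x_i^p$, then $R[x_1,x_2]/(P_1,P_2)$ is free on $1$ and the $x^\alpha$ with $\alpha\in\Lambda$. Indeed it is finite, and it is flat because $x_1^p,x_2^p$ is a regular sequence [8, Corollary to Theorem 22.5].

Second, a finite free bialgebra over $R$ whose reduction is Hopf is itself Hopf. Its fusion operator $a\otimes b\mapsto\Delta(a)(1\otimes b)$ is invertible by Nakayama's lemma.

**Example 3.2.** In this example $y_1,y_2$ start as indeterminates. Let $J=(y_1,y_2)\subseteq\mathbb Z[y_1,y_2]$. Let $M$ be the quotient of the module $(J/pJ)u_1\oplus(J/pJ)u_2$ by the relations

$$y_2^pu_1=0,\qquad y_1^pu_2=0,\qquad y_1^pu_1=y_2^pu_2,$$

and write $m=y_1^pu_1$. Then $y_1^pm=y_2^pm=0$, and $M$ has the $\mathbb F_p$-basis

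$$y^\gamma u_i\quad(\gamma\in\Lambda,\ i=1,2),\qquad y^\beta m\quad(\beta\in\Lambda\cup\{0\}).\tag{3.3}$$

It is a module over $S=\mathbb Z[y_1,y_2]/(y_1^{2p},y_2^{2p})$. Form the ring $S\oplus M$ with $M^2=0$, and put

$$T=(S\oplus M)/(p+m).$$

Since $S$ has no $p$-torsion and $pM=0$, the module $M$ embeds in $T$, with quotient $S/pS$. Thus $T$ is a finite local ring in which $p=-m$. The $\mathbb Z[y_1,y_2]$-linear maps $\Phi_i:J\to T$ given by $q\mapsto qu_i$ satisfy $\Phi_i(y_j^p)=-p\,\delta_{ij}$.

Put $\eta=y_1x_1+y_2x_2$ and $\lambda=1+\eta$. The law $x\cdot x'=x+\lambda(x)x'$ is associative, and $\lambda$ is multiplicative for it. The polynomial

$$L=\frac{\lambda^p-1-y_1^px_1^p-y_2^px_2^p}{p}$$

in $x_1,x_2$ has coefficients in $J$. Applying $\Phi_i$ to its coefficients, set $P_i=x_i^p-\Phi_i(L)$.

For a polynomial $Q$ write $\partial Q=Q(x\cdot x')-Q(x)-\lambda(x)^pQ(x')$. Over $\mathbb Z[y_1,y_2]$ we have $\partial(\lambda^p-1)=0$, and $\partial(x_j^p)=pW_j$ for an integral polynomial $W_j$. Hence $\partial L=-y_1^pW_1-y_2^pW_2$, and

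$$\partial P_i=pW_i-\Phi_i(\partial L)=0.$$

So $T[x_1,x_2]/(P_1,P_2)$ is a bialgebra, and defines a deformation. Its constants $y_j$ are the given ones. We have $F_{ij}=y_ju_i$, $\mathfrak b=(y_1,y_2)$, $\mathfrak f=M$ and $\mathfrak f^2=0$.

The power map is

$$[p^2]^*x_i=\sum_{j=1}^{p^2}\binom{p^2}{j}\eta^{j-1}x_i=p\,\eta^{p-1}x_i.$$

Indeed, the terms with $p\nmid j$ vanish because $p^2=0$, and the last term vanishes by (3.1). The terms with $p\mid j$ and $2p\le j<p^2$ vanish because $py^\beta=0$ for $|\beta|\ge2p-1$. Finally $\binom{p^2}{p}\equiv p\pmod{p^2}$.

We have $px_i^p=0$, and for each $\beta$ with $|\beta|=p-1$ at least one $\beta+\mathbf 1_i$ lies in $\Lambda$. Reading off coefficients gives $\mathfrak z=p\,\mathfrak b^{p-1}$. By (3.3), the $p$ elements $py^\beta$ with $|\beta|=p-1$ form a minimal generating set of this ideal.

**Example 3.3.** Over $T'=\mathbb F_p[t,a_1,a_2]/(t^p,a_1^2,a_1a_2,a_2^2)$, impose the equations $x_i^p=a_ix_1$ for $i=1,2$, and put

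$$\Delta x_1=x_1\otimes1+1\otimes x_1,\qquad\Delta x_2=x_2\otimes1+\lambda\otimes x_2,\qquad\lambda=\sum_{j<p}\frac{(tx_1)^j}{j!}.$$

Since $t^p=0$, the element $\lambda$ is grouplike and $\lambda^p=1$. So we have a deformation. For it, $y_1=t$, $y_2=0$, $F_{i1}=a_i$, $F_{i2}=0$ and $\mathfrak f^2=0$. The two elements $y_1^{p-1}F_{i1}$ are linearly independent. There is a mirror example with the indices $1$ and $2$ exchanged.

We now construct a universal deformation. Let $\bar I$ be the augmentation ideal of $\alpha_p\times\alpha_p$ over $\mathbb F_p$. Let $\bar\Delta:\bar I\to\bar I\otimes\bar I$ be its reduced comultiplication, $a\mapsto\Delta a-a\otimes1-1\otimes a$. Choose $\Sigma\subseteq\Lambda\times\Lambda$ so that the tensors $x^\alpha\otimes x^\beta$ with $(\alpha,\beta)\in\Sigma$ span a complement of $\bar\Delta(\bar I)$.

Fix $N\ge1$. Take indeterminates $f_{i\alpha}$ for $\alpha\in\Lambda$, of weight $p-|\alpha|$, and $d_{i\alpha\beta}$ for $(\alpha,\beta)\in\Sigma$, of weight $1-|\alpha|-|\beta|$. Over the ring $\mathbb Z[f,d]/(p,f,d)^N$ consider

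$$x_i^p=\sum_\alpha f_{i\alpha}x^\alpha,\qquad\Delta x_i=x_i\otimes1+1\otimes x_i+\sum_{(\alpha,\beta)\in\Sigma}d_{i\alpha\beta}\,x^\alpha\otimes x^\beta.\tag{3.4}$$

Let $\mathcal R$ be the largest quotient over which $\Delta$ is well defined and coassociative, and let $\mathfrak n$ be its maximal ideal. The equations (3.4) are homogeneous when $x_i$ has weight $1$. So $\mathcal R$ is $\mathbb Z$-graded, and (3.4) defines a deformation $\mathcal G$ whose Hopf algebra is graded. Its ideals $\mathfrak b$ and $\mathfrak f$ are homogeneous, and

$$\operatorname{wt}y_j=-1,\qquad\operatorname{wt}v_{ij}=1-p,\qquad\operatorname{wt}F_{ij}=p-1.$$

**Proposition 3.4.** *Let $G$ be a deformation with coordinates over $(R,\mathfrak m)$, where $\mathfrak m^N=0$. After changing its coordinates by elements of $I^2$, it is the base change of $\mathcal G$ along a local homomorphism $\mathcal R\to R$.*

*Proof.* The coefficients of $x_i^p$ and of the reduced coproduct of $x_i$ lie in $\mathfrak m$. We must remove the coefficients of the latter outside $\Sigma$. Suppose that these lie in $\mathfrak m^s$, where $s\ge1$.

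Their class in $(\bar I\otimes\bar I)\otimes\mathfrak m^s/\mathfrak m^{s+1}$ is the sum of some $\bar\Delta(h_i)$ and an element supported on $\Sigma$. As $\bar\Delta$ kills $x_1$ and $x_2$, we may lift $h_i$ to $\mathfrak m^sI^2$. Replace $x_i$ by $x_i-h_i$. The resulting change of monomial basis affects the old coefficients only modulo $\mathfrak m^{s+1}$. So the new coefficients outside $\Sigma$ lie in $\mathfrak m^{s+1}$, and induction finishes the proof. $\square$

## 4. The relations in the universal base

In this section the group scheme is $\mathcal G$. We take $N$ large enough for Proposition 3.4 to apply to Examples 3.2 and 3.3.

**Lemma 4.1.** *We have $\mathfrak b=(y_1,y_2)$ and $v_{ij}\mathfrak b\subseteq\mathfrak{bf}$. Moreover,*

$$[e_1,e_2]\equiv y_1e_2-y_2e_1\pmod{\mathfrak{bf}H}.\tag{4.1}$$

*Proof.* The $e_j$ are primitive modulo $\mathfrak f$, and all commutators in $H\otimes H$ have coefficients in $\mathfrak b$. So $[e_1,e_2]$ is primitive modulo $\mathfrak{bf}$, and hence sends $I^2$ into $\mathfrak{bf}$. This proves (4.1). Since the $e_j$ generate $H$, we get $\mathfrak b=(y_1,y_2)+\mathfrak{bf}$. Nakayama's lemma gives $\mathfrak b=(y_1,y_2)$.

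Now compute modulo $\mathfrak{bf}H$. By (4.1), we have $[e_j,[e_1,e_2]]\equiv y_j[e_1,e_2]$. The polynomial identity $X^p-Y^p\equiv(X-Y)^p\pmod{p(X-Y)}$, applied to left and right multiplication by $e_j$, gives

$$[e_j^p,e_l]\equiv(\operatorname{ad}e_j)^pe_l\equiv y_j^{p-1}[e_j,e_l].$$

Compare this with (3.2), noting that $[\mathfrak fH,e_l]\subseteq\mathfrak{bf}H$. We find that $v_{1j}e_1+v_{2j}e_2$ commutes with $e_1$ and $e_2$ modulo $\mathfrak{bf}H$. So $v_{ij}[e_1,e_2]\equiv0$, as required. $\square$

Expanding the $p$-th power of $\Delta x_i$ gives

$$\Delta(x_i^p)\equiv x_i^p\otimes1+1\otimes x_i^p+pw_i\pmod{\mathfrak f^2(A\otimes A)},\tag{4.2}$$

where $w_i\equiv\sum_{0<s<p}\frac1p\binom ps\,x_i^s\otimes x_i^{p-s}$ modulo $\mathfrak n$.

**Lemma 4.2.** *The ideal $\mathfrak f$ is generated by $p$ and the $F_{ij}$. The ring $\mathcal R$ is generated by the $y_j$, the $v_{ij}$ and the $F_{ij}$.*

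*Proof.* Let $H^+$ be the augmentation ideal of $H$, so that $H^+=\mathcal Re_1+\mathcal Re_2+(H^+)^2$. By (4.2), the functional $x_i^p$ on $H$ sends $(H^+)^2$ into $(p)+\mathfrak f^2$. Hence $\mathfrak f=(p,F_{ij})+\mathfrak f^2$, which gives the first claim.

Next pass to the quotient of $\mathcal R$ by $\mathfrak f$, the $y_j$ and the $v_{ij}$. Here $e_1,e_2$ are commuting primitive elements with $e_j^p=0$, and they generate $H$. By comparison of ranks, $H$ is the truncated polynomial Hopf algebra on them. So $A$ has primitive elements $x_i'$ with $h_i=x_i-x_i'\in\mathfrak nI$.

The reduced coproduct of $x_i$ equals that of $h_i$. Modulo $\mathfrak n^2$ it therefore lies in $\bar\Delta(\bar I)\otimes\mathfrak n/\mathfrak n^2$. It is also supported on $\Sigma$, so it vanishes modulo $\mathfrak n^2$. The $d_{i\alpha\beta}$ generate the maximal ideal of this quotient, which is therefore zero.

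Thus $p$, the $y_j$, the $v_{ij}$ and the $F_{ij}$ generate the nilpotent ideal $\mathfrak n$. The second claim follows. $\square$

**Lemma 4.3.** *The $F_{ij}$ generate $\mathfrak f$. For all $i,j,l$, the following hold modulo $\mathfrak{bf}^2$:*

$$y_1F_{i2}\equiv y_2F_{i1},\tag{4.3}$$

$$y_l\,y_j^{p-1}F_{ij}\equiv-p\,\delta_{ij}\,y_l.\tag{4.4}$$

*Proof.* Put $c=\Delta x_i-\Delta^{\mathrm{op}}x_i$, which lies in $\mathfrak b(I\otimes I)$. Expanding $(\Delta^{\mathrm{op}}x_i+c)^p$ gives

$$(\Delta x_i)^p-(\Delta^{\mathrm{op}}x_i)^p\in\mathfrak{bf}^2(A\otimes A)+p\,\mathfrak b\,(I^2\otimes I+I\otimes I^2).$$

Pairing with $e_1\otimes e_2$, we get $\langle[e_1,e_2],x_i^p\rangle\in\mathfrak{bf}^2$. Since $x_i^p\in\mathfrak fA$, this and (4.1) give (4.3).

Pairing (4.2) with $e_j\otimes e_j^{p-1}$ gives

$$\langle e_j^p,x_i^p\rangle\equiv p\,(p-1)!\,\delta_{ij}\equiv-p\,\delta_{ij}\pmod{\mathfrak f^2+p\,\mathfrak n}.$$

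Both sides have weight $0$. By Lemma 4.2, the elements of $\mathfrak n$ of weight $0$ lie in $\mathfrak f$. So the congruence holds modulo $\mathfrak f^2$. Using (3.2), we obtain

$$y_j^{p-1}F_{ij}+v_{1j}F_{i1}+v_{2j}F_{i2}\equiv-p\,\delta_{ij}\pmod{\mathfrak f^2}.$$

This shows that $p\in(F_{ij})+\mathfrak f^2$, so the $F_{ij}$ generate $\mathfrak f$. Multiplying by $y_l$ and using Lemma 4.1 gives (4.4). $\square$

**Proposition 4.4.** *Let $r\in\mathcal R$ be homogeneous of weight $w$.*

*(a) If $r\in\mathfrak{bf}^2$ and $w\le0$, then $r=0$.*

*(b) If $r\in\mathfrak b\cap\mathfrak f$ and $3-2p\le w\le1-p$, then $r\in p\,\mathfrak b^{p-1}$.*

*(c) If $r\in\mathfrak b\cap\mathfrak f^2$ and $2-p\le w\le0$, then $r=0$.*

*Proof.* By the three lemmas, $\mathfrak{bf}^b/\mathfrak{bf}^{b+1}$ is spanned over $\mathbb F_p$ by the monomials

$$\mu=y^\beta F_{i_1j_1}\cdots F_{i_bj_b},\qquad a=|\beta|\ge1.$$

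Such a monomial has weight $(p-1)b-a$. By (4.3), its class depends only on $i_1,\dots,i_b$ and on its *content* $\gamma=\beta+\mathbf 1_{j_1}+\dots+\mathbf 1_{j_b}$. If $b\ge1$, $a\ge p$ and $\gamma_j\ge p$, we may rearrange $\mu$ and apply (4.4). This gives

$$\mu\equiv-p\,\delta_{i_1j}\,\mu'\pmod{\mathfrak{bf}^{b+1}},\tag{4.5}$$

where $\mu'$ is a monomial with $a-p+1$ factors $y$ and $b-1$ factors $F$.

(a) First, $p\,\mathfrak{bf}\subseteq\mathfrak{bf}^3$. Indeed, given $y_l$ and $F_{is}$, choose $j\ne i$. Modulo $\mathfrak{bf}^3$ we have

$$p\,y_lF_{is}\equiv-y_ly_j^{p-1}F_{jj}F_{is}\equiv-y_ly_j^{p-1}F_{ij}F_{js}\equiv0.$$

Now suppose that $b\ge2$ and that $\mu$ has weight at most $0$. Then $a\ge2p-2\ge p$ and $|\gamma|\ge2p$, so (4.5) applies. Its right side lies in $\mathfrak{bf}^{b+1}$. Thus $\mathfrak{bf}^b$ and $\mathfrak{bf}^{b+1}$ agree in weights at most $0$, for every $b\ge2$. Since $\mathfrak f$ is nilpotent, (a) follows.

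For the other two parts we map $\mathcal R$ to the bases of Examples 3.2 and 3.3. By Proposition 3.4 and Lemma 3.1, these maps respect the $y_j$ modulo $\mathfrak f$. They respect the $F_{ij}$ and kill $\mathfrak f^2$.

In both (b) and (c), $r$ is congruent modulo $\mathfrak{bf}$ to a combination of monomials $y^\beta$ with $|\beta|=-w\le2p-3$. These are independent in $T/M$. Since $r\in\mathfrak f$, we conclude that $r\in\mathfrak{bf}$. By (a), $r$ is then equal to an integer combination of monomials $y^\beta F_{ij}$ with $|\beta|=p-1-w$. In these weights (4.3) and (4.5) are equalities, again by (a).

(b) Here $|\beta|\ge2p-2$ and $|\gamma|\ge2p-1$. So (4.5) applies to every monomial in $r$, and puts it in $p\,\mathfrak b^{p-1}$.

(c) Suppose first that $w<0$, so that $|\beta|\ge p$. Using (4.5), write $r$ as a combination of monomials with content in $\Lambda$, one for each pair $(i,\gamma)$, and of elements $py^{\beta'}$ with $|\beta'|=-w\le p-2$. Their images in $T$ are, up to sign, distinct members of the basis (3.3). The image of $r$ is zero, so all the coefficients are divisible by $p$. Hence $r\in\mathfrak{bf}^2$, and $r=0$.

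If $w=0$, the contents satisfy $|\gamma|=p$. Those outside $\Lambda$ belong to the four monomials $y_j^{p-1}F_{ij}$. In Example 3.3 the two of these with $j=1$ are independent, and every other monomial in $r$ vanishes. So their coefficients are divisible by $p$. The mirror example does the same for $j=2$. The remaining monomials are independent in $T$, and we conclude as before. $\square$

## 5. Grothendieck's question

**Theorem 5.1.** *Let $G$ be a finite locally free group scheme of order $p^2$ over any ring. Then*

$$\mathfrak z=p\,\mathfrak b^{\,p-1}.$$

*Moreover $p\,\mathfrak b\subseteq\mathfrak b^p\mathfrak f$ and $\mathfrak z\,\mathfrak f=\mathfrak z\,\mathfrak b^p=0$.*

*Proof.* By Propositions 2.1 and 3.4 it suffices to treat $\mathcal G$, with $N$ large. Write

$$[p^2]^*x_i=\sum_{\alpha\in\Lambda}\tau_{i\alpha}x^\alpha.$$

The $\tau_{i\alpha}$ generate $\mathfrak z$, and $\tau_{i\alpha}$ has weight $1-|\alpha|$, which lies between $3-2p$ and $0$. By Deligne's theorem, $\tau_{i\alpha}\in\mathfrak b$.

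The coefficient $\binom{p^2}{j}$ is divisible by $p$ for $0<j<p^2$, and by $p^2$ when $p\nmid j$. So (2.1) and (3.1) give

$$[p^2]^*x_i\in pI^p+\mathfrak f^2A.$$

Hence every $\tau_{i\alpha}$ lies in $\mathfrak f$. If $|\alpha|<p$, the coefficient of $x^\alpha$ in an element of $I^p$ lies in $\mathfrak f$, so that $\tau_{i\alpha}\in\mathfrak f^2$. By Proposition 4.4, $\tau_{i\alpha}=0$ for $|\alpha|<p$, and $\tau_{i\alpha}\in p\,\mathfrak b^{p-1}$ for $|\alpha|\ge p$. Thus $\mathfrak z$ is contained in $\mathfrak a=p\,\mathfrak b^{p-1}$.

The vector space $\mathfrak a/\mathfrak{na}$ is spanned by the $p$ elements $py^\beta$ with $|\beta|=p-1$. It maps onto the corresponding space for Example 3.2, which has dimension $p$. So this map is bijective. In that example $\mathfrak z=\mathfrak a$. Therefore $\mathfrak z$ maps onto $\mathfrak a/\mathfrak{na}$, and Nakayama's lemma gives $\mathfrak z=\mathfrak a$.

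By Proposition 4.4(a), the congruence (4.4) is an equality. Taking $i=j$ gives $p\,\mathfrak b\subseteq\mathfrak b^p\mathfrak f$. The ideal $\mathfrak{zf}$ is generated by elements of $\mathfrak{bf}^2$ of weight $0$, so it is zero. Finally, for $i\ne j$,

$$p\,y_i^p=-y_i^p\,y_j^{p-1}F_{jj}=-y_j^p\,y_i^{p-1}F_{ji}=0.$$

So $p\,\mathfrak b^{2p-1}=0$, that is, $\mathfrak z\,\mathfrak b^p=0$. $\square$

**Corollary 5.2.** *Let $(R,\mathfrak m)$ be a local ring of residue characteristic $p$ such that $p\,\mathfrak m^{p-1}=0$ or $\mathfrak m^{2p-1}=0$. Let $G$ be a finite free group scheme over $R$ whose special fibre has identity component of order at most $p^2$. Then $G$ is killed by its order. Neither exponent in the hypothesis on $R$ can be increased.*

*Proof.* We may replace $R$ by its henselization. Then $G$ is an extension of an étale group scheme by a group scheme $G^0$ of order $1$, $p$ or $p^2$ [2, 3.7]. The étale quotient is killed by its order, so it suffices to treat $G^0$. Order $p$ is covered by [3].

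Suppose that $G^0$ has order $p^2$ and that its ideal $\mathfrak z$ is non-zero. Since $\mathfrak{zf}=\mathfrak{zb}^p=0$, both $\mathfrak f$ and $\mathfrak b$ lie in $\mathfrak m$. Theorem 5.1 then gives

$$\mathfrak z\subseteq p\,\mathfrak m^{p-1}\qquad\text{and}\qquad\mathfrak z\subseteq\mathfrak b^{2p-2}\mathfrak f\subseteq\mathfrak m^{2p-1}.$$

This contradicts the hypothesis.

For the last statement, let $\mathfrak m$ be the maximal ideal of the ring $T$ of Example 3.2. Grade $M$ by giving $y^\gamma u_i$ degree $|\gamma|$. Then $\mathfrak m^{2p}\cap M$ lies in degrees at least $2p$, whereas the generators of $\mathfrak z$ have degree $2p-1$. So the example is not killed by $p^2$ over $T/\mathfrak m^{2p}$. Since $p\in\mathfrak m^p$, this quotient also satisfies $p\,\mathfrak m^p=0$. $\square$

**Corollary 5.3.** *Over a ring containing a field, every finite locally free group scheme of cube-free order is killed by its order. More generally, this holds for any order provided that, in characteristic $p$, the identity component of each fibre has order at most $p^2$.*

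*Proof.* In characteristic $0$ the group scheme is étale. In characteristic $p$, apply Corollary 5.2 to each local ring of the base. $\square$

## References

[1] M. Demazure and A. Grothendieck, *Schémas en groupes (SGA 3)*, Lecture Notes in Mathematics **151–153** (Springer, Berlin, 1970).

[2] J. Tate, Finite flat group schemes, *Modular Forms and Fermat's Last Theorem* (Springer, New York, 1997), 121–154.

[3] J. Tate and F. Oort, Group schemes of prime order, Annales Scientifiques de l'École Normale Supérieure (4) **3** (1970), 1–21.

[4] R. Schoof, Finite flat group schemes over local Artin rings, Compositio Mathematica **128** (2001), 1–15.

[5] E. Torti, Lagrange's theorem for a class of finite flat group schemes over local Artin rings, Documenta Mathematica (2025), DOI 10.4171/DM/1055; arXiv:2411.12129.

[6] A finite free group scheme of order four not killed by four, found with AI assistance, communicated by A. Mathew and formalized in Lean (2026). Cited from memory.

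[7] W. C. Waterhouse, *Introduction to Affine Group Schemes*, Graduate Texts in Mathematics **66** (Springer, New York, 1979).

[8] H. Matsumura, *Commutative Ring Theory*, Cambridge Studies in Advanced Mathematics **8** (Cambridge University Press, 1986).
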